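\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\down}{\mathbin{\downarrow}}

\title{Nested edge isoperimetry of lattices in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber and Erde asked whether every Cayley graph on $\Z^d$ can be ordered so that all initial segments minimize the edge boundary. Strachan and Swanepoel gave one counterexample in each dimension $d\geq2$, and one new positive example in the plane. We prove a general result in each direction.

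First, if $d\geq3$ and the optimal sets can be nested from some size onwards, then the generators are in general position. This excludes the $\ell_\infty$ lattice, the face-centred cubic lattice, and every other Cayley graph containing a triangle.

Second, for each $d\geq2$ we determine the minimum edge boundary at every size for infinitely many non-isomorphic Cayley graphs on $\Z^d$, and show that they have an optimal ordering. The body-centred cubic lattice is one of them. For $d\geq 3$, the two results together decide the question for all Cayley graphs between the $\ell_1$ and $\ell_\infty$ lattices.
\end{abstract}

\section{Introduction}

\begin{definition}
For a finite set $S$ of vertices of a graph, let $\partial(S)$ count the edges with exactly one end in $S$, and put $b(S)=\partial(S)/2$. The \emph{profile} of the graph is $\phi(n)=\min\{b(S):|S|=n\}$, and $S$ is \emph{optimal} if $b(S)=\phi(|S|)$.
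\end{definition}

The \emph{edge isoperimetric problem} (EIP) asks for the profile and the optimal sets; see \cite{Harper}. A graph has \emph{nested solutions} if its vertices can be listed so that every initial segment is optimal. We also consider a weaker property. An \emph{optimal chain} is an infinite sequence $S_{n_0}\subset S_{n_0+1}\subset\cdots$ of optimal sets with $|S_n|=n$. It may start at any size and need not exhaust the graph.

\begin{definition}
Let $U\subset\Z^d\setminus\{0\}$ be a finite generating set with $U=-U$. The Cayley graph $\Z^d_U$ joins $x$ and $y$ when $y-x\in U$. Let $U^+$ consist of one vector from each pair $\pm u\in U$. We say that $U$ is in \emph{general position} if any $d$ elements of $U^+$ are linearly independent.
\end{definition}

All generating sets below are symmetric. The choices $U=\{\pm e_1,\dots,\pm e_d\}$ and $U=\{-1,0,1\}^d\setminus\{0\}$ give the graphs $(\Z^d,\ell_1)$ and $(\Z^d,\ell_\infty)$.

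The \emph{cube order} lists the points $x\in\Z_{\geq0}^d$ by increasing $\sum_i2^{dx_i+i}$. Let $\kappa(h)$ be the value of $b$ in $(\Z^d,\ell_1)$ on its first $h$ points. Bollob\'as and Leader \cite{BL} proved that these sets are optimal, and $(\Z^d,\ell_1)$ has nested solutions. In the plane, nested solutions also exist for the triangular lattice \cite{Harborth,Harper} and for $(\Z^2,\ell_\infty)$ \cite{Brass}.

Barber and Erde \cite{BE} found the asymptotics of the profile of every $\Z^d_U$, and asked whether nested solutions always exist. Briggs and Wells \cite{BW} showed that for $d=1$ they need not, although an optimal chain always exists. Strachan and Swanepoel \cite{SS} showed that for $d\geq2$ the set $\{\pm e_1,\dots,\pm e_d,\pm2e_1\}$ admits no optimal chain, and asked for an example in which no generator is a positive multiple of another. They also found nested solutions for the triangular lattice with edges of length $1$ and $\sqrt3$.

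Our first theorem replaces their counterexample by a condition on all generating sets.

\begin{theorem}\label{thm:no}
Let $d\geq2$, and suppose that $\Z^d_U$ has an optimal chain.
\begin{enumerate}
\item[(i)] All hyperplanes spanned by elements of $U$ contain equally many elements of~$U$.
\item[(ii)] If $d\geq3$, then $U$ is in general position.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 1]{SS}, where the hyperplanes $x_1=0$ and $x_2=0$ contain $2d-2$ and $2d$ generators. By part (ii), for $d\geq3$ no Cayley graph on $\Z^d$ with a triangle has an optimal chain. This applies to $(\Z^d,\ell_\infty)$ and to the face-centred cubic lattice, and provides the example requested in \cite{SS} for all $d\geq3$.

To our knowledge, $(\Z^d,\ell_1)$ was the only Cayley graph on $\Z^d$ known to have nested solutions when $d\geq3$. Our second theorem gives infinitely many. Put $P_w=0$ for $w\leq d$, and
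\[
P_w=\prod_{j=1}^d\left\lceil\frac{w-j}{d+1}\right\rceil\qquad\text{for }w>d.
\]

\begin{theorem}\label{thm:yes}
Let $d\geq2$, and let $U=\{\pm u_1,\dots,\pm u_{d+1}\}$ generate $\Z^d$. Suppose that $\sum_ia_iu_i=0$, where the $a_i$ are positive integers with greatest common divisor $1$, any two of which differ by at most $1$. Then $\Z^d_U$ has nested solutions.

Its profile depends only on $d$ and $A=\sum_ia_i$. Given $n\geq1$, let $v$ be least such that $n\leq P_{v-A+1}+\dots+P_v$, and let $h=n-(P_{v-A+1}+\dots+P_{v-1})$. Then
\begin{equation}\label{eq:profile}
\phi(n)=\kappa(h)+\sum_{w=v-A+1}^{v-1}\kappa(P_w)+\varepsilon,
\qquad
\varepsilon=\begin{cases}1&\text{if }v<A+d,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

The graph in question is the quotient of $(\Z^{d+1},\ell_1)$ by $(a_1,\dots,a_{d+1})$. The vectors $(k,\dots,k,k+1)$, $k\geq1$, give pairwise non-isomorphic graphs, since $\phi(n)\sim dA^{1/d}n^{1-1/d}$. The vector $(1,\dots,1)$ gives the dual root lattice $A_d^*$. This is the triangular lattice for $d=2$ and the body-centred cubic lattice for $d=3$. In the latter, the largest number of edges spanned by $n=1,\dots,15$ points is
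\[
0,\,1,\,2,\,4,\,6,\,8,\,10,\,13,\,15,\,17,\,20,\,22,\,25,\,28,\,32.
\]

\begin{corollary}\label{cor:between}
Let $d\geq3$ and $\{\pm e_1,\dots,\pm e_d\}\subseteq U\subseteq\{-1,0,1\}^d$. If $U\setminus\{\pm e_1,\dots,\pm e_d\}$ is empty or is a single pair $\pm u$ with $u\in\{-1,1\}^d$, then $\Z^d_U$ has nested solutions. Otherwise it has no optimal chain.
\end{corollary}

\begin{proof}
The positive cases are \cite{BL} and Theorem~\ref{thm:yes}. If there is an optimal chain, then $U$ is in general position, so no additional generator has a zero coordinate. If $u,u'\in\{-1,1\}^d$ and $u'\neq\pm u$, then one of $u\pm u'$ has at most $\lfloor d/2\rfloor\leq d-2$ non-zero coordinates. Hence $u$ and $u'$ cannot both lie in $U$.
\end{proof}

We do not classify all generating sets. In particular, general position alone does not give nested solutions, so the hypothesis on the $a_i$ in Theorem~\ref{thm:yes} cannot simply be dropped.

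\begin{proposition}\label{prop:long}
For $d\geq2$ and all sufficiently large $M$, the Cayley graph with $U=\{\pm e_1,\dots,\pm e_d,\pm(1,\dots,1,M)\}$ does not have nested solutions.
\end{proposition}

\section{Non-existence of orderings}\label{sec:no}

The argument of \cite{SS} shows that a chain cannot cross certain supporting hyperplanes, because a cheaper point is always available. We extend this comparison from one point to any fixed number of points. It then shows that the existence of an optimal chain passes to hyperplane sections.

\subsection{Passing to a hyperplane}

In any $\Z^d_U$, the profile is non-decreasing and satisfies
\begin{equation}\label{eq:subadd}
\phi(n+n')<\phi(n)+\phi(n')\qquad(n,n'\geq1).
\end{equation}
Indeed, order $\Z^d$ by a generic linear functional. The last point of a set has at most $|U^+|$ neighbours in the set, so deleting it does not increase $b$. For \eqref{eq:subadd}, translate two optimal sets so that the first point of one is a later neighbour of the last point of the other.

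A \emph{flat} is a subspace $W\subseteq\R^d$ spanned by elements of $U$. Let $G_W$ be the Cayley graph with generators $U\cap W$ on the group $\langle U\cap W\rangle\cong\Z^{\dim W}$, and let $\phi_W$ be its profile. For finite $X\subset\Z^d$, let $b_W(X)$ be half the number of boundary edges of $X$ parallel to $W$. By \eqref{eq:subadd}, $b_W(X)\geq\phi_W(|X|)$, with equality only if $X$ is connected by edges parallel to $W$.

We use two published results. Let $Z=\sum_{u\in U^+}[0,u]$ and $t=(n/\vol Z)^{1/d}$. As $n\to\infty$, every optimal $n$-set has a translate $S$ with
\begin{equation}\label{eq:wulff}
b(S)=(d\vol Z+o(1))\,t^{d-1},\qquad |S\mathbin{\triangle}(tZ\cap\Z^d)|=o(t^d).
\end{equation}
The first estimate is \cite[Theorem 1]{BE}. The second is the qualitative form of the stability theorem of Barber, Erde, Keevash and Roberts \cite{BEKR}.

\begin{lemma}\label{lem:spot}
Let $d\geq2$, let $H$ be a flat of dimension $d-1$, and let $k\geq1$. Then $\phi(n+k)\leq\phi(n)+\phi_H(k)$ for all sufficiently large $n$.
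\end{lemma}

\begin{proof}
Take $S$ as in \eqref{eq:wulff}, and call the points of the symmetric difference \emph{exceptional}. We first locate almost all boundary edges of $S$.

For $u\in U$, let $p_u$ be $\|u\|_2$ times the volume of the projection of $Z$ onto $u^\perp$. Then $(p_u+o(1))t^{d-1}$ cosets of $\Z u$ meet $tZ$, and $\sum_{u\in U}p_u=2d\vol Z$ by linearity of mixed volumes. Let $\delta\to0$ sufficiently slowly. All but $o(t^{d-1})$ of these cosets have at least $\delta t$ points in $tZ$ and fewer than $\delta t$ exceptional points. Each such coset contains a pair $x\in S$, $x+u\notin S$ within distance $o(t)$ of the place where it leaves $tZ$ in direction $u$. By \eqref{eq:wulff}, these pairs account for all but $o(t^{d-1})$ boundary edges. So all but $o(t^{d-1})$ boundary edges lie within distance $o(t)$ of a facet of $tZ$ to which they are not parallel.

Let $\nu\colon\Z^d\to\Z$ be a surjective linear functional vanishing on $H$. It is maximized on a facet of $Z$. Choose a small cylinder $B$, centred on this facet and with axis perpendicular to it, at positive distance from the other facets. For a large constant $R$, the cylinder $tB$ contains $\Omega(t^{d-1})$ disjoint parallel cylinders of radius $R$ and of its full height. One of them, $B'$, contains no boundary edge parallel to $H$ and only $o(t)$ exceptional points.

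Let $Y$ be an optimal $k$-set of $G_H$. In each coset of $\langle U\cap H\rangle$ that crosses $B'$, mark a point closest to the axis. Its distance from the axis is bounded in terms of $U$. Since only $o(t)$ points are exceptional, below the facet there is a block of $\max\nu(U)$ consecutive values of $\nu$ at which all marked points lie in $S$, and above the facet some marked point lies outside $S$. Let $x$ be a lowest marked point above the block with $x\notin S$.

If $R$ is large in terms of $U$ and $Y$, then each point of $x+Y$, and each point of $x+Y-u$ with $u\in U$ and $\nu(u)>0$, is joined to the marked point of its coset by a path in $B'$ parallel to $H$. Hence $x+Y$ misses $S$, while $x+Y-u\subseteq S$ whenever $\nu(u)>0$. Adding $x+Y$ to $S$ therefore does not increase the number of boundary edges transverse to $H$, and increases $b_H$ by at most $\phi_H(k)$.
\end{proof}

\begin{lemma}\label{lem:inherit}
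Suppose that $d\geq2$ and $\Z^d_U$ has an optimal chain. Then the graphs $G_H$ with $\dim H=d-1$ all have the same profile, and each has an optimal chain starting at size $1$.
\end{lemma}

\begin{proof}
Let $(S_n)$ be the chain, and fix $H$ and $k$. Let $\nu$ be a non-zero functional vanishing on $H$. By \eqref{eq:wulff}, the range of $\nu$ on $S_n$ is unbounded. After possibly negating $\nu$, there are thus arbitrarily large $n$ for which the point added to $S_n$ is \emph{high}, meaning that its value exceeds $\max\nu(S_n)$. Choose such an $n$ so large that Lemma~\ref{lem:spot} gives
\begin{equation}\label{eq:cheap}
\phi(n+j)\leq\phi(n)+\phi_{H'}(j)
\end{equation}
for all $j\leq k$ and all flats $H'$ of dimension $d-1$.

If all points of $X$ are high and no point of $S$ is, then
\begin{equation}\label{eq:high}
b(S\cup X)\geq b(S)+b_H(X).
\end{equation}
This is because $b_H$ is additive on this union, and if $\nu(u)>0$, $y\in S$ and $y-u\notin S$, then $y-u\notin X$ as well.

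Put $X_j=S_{n+j}\setminus S_n$. Suppose that for some $2\leq j\leq k$ all points of $X_{j-1}$ are high but the next point is not. Then \eqref{eq:high}, used twice, and \eqref{eq:subadd} give
\[
\phi(n+j)\geq\phi(n+1)+\phi_H(j-1)\geq\phi(n)+\phi_H(1)+\phi_H(j-1)>\phi(n)+\phi_H(j),
\]
contrary to \eqref{eq:cheap}. So all points of $X_k$ are high, and for $j\leq k$,
\[
\phi_H(j)\leq b_H(X_j)\leq\phi(n+j)-\phi(n)\leq\phi_{H'}(j).
\]
As $H$, $H'$ and $k$ are arbitrary, the profiles agree. Taking $H'=H$ shows that, after a translation, $\{0\}=X_1\subset\dots\subset X_k$ are connected optimal sets in $G_H$. There are finitely many connected sets of each size containing $0$, so K\H{o}nig's lemma gives an infinite chain.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}

Part (i) follows from Lemma~\ref{lem:inherit}, since $\phi_H(1)=|U^+\cap H|$.

Let $d\geq3$. Applying the lemma repeatedly, we find that $G_W$ has an optimal chain from size $1$ for every non-zero proper flat $W$. Also, two $j$-dimensional flats in a common $(j+1)$-dimensional flat have the same profile. Exchanging basis vectors one at a time shows that all $j$-dimensional flats have the same profile. In particular they contain the same number $s_j$ of elements of $U^+$. It suffices to prove that $s_{d-1}=d-1$.

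We use the Sylvester--Gallai theorem in this form: if finitely many lines through the origin span a real space of dimension at least $3$, then some plane contains exactly two of them.

\begin{claim}
$s_1=1$.
\end{claim}

\begin{proof}
Choose a $2$-dimensional flat $W$ containing exactly two $1$-dimensional flats. Then $G_W$ is the Cartesian product of two Cayley graphs on $\Z$ with a common profile $\psi$, and all three graphs have optimal chains from size $1$. Put $\delta_i=\psi(i)-\psi(i-1)$. The function $\psi$ is non-decreasing, and it is bounded because intervals have bounded boundary. So there is a last index $L$ with $\delta_L>0$. Suppose that $s_1\geq2$. Then $\delta_2=s_1-1>0$, so $L\geq2$.

Apply the usual compression in a product \cite{Harper} to the chain of $G_W$. That is, replace each row by the set of the same size in the chain of its factor, and then do the same with columns. This preserves size and inclusion and does not decrease the number of edges. Indexing the points of each factor along its chain, we obtain an optimal chain of Young diagrams $D$, for which
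\[
b(D)=\sum_{(i,j)\in D}(\delta_i+\delta_j).
\]
Diagrams of bounded height or width have $b=\Omega(|D|)$, whereas squares have $b=O(\sqrt{|D|})$. So the chain eventually contains both $(L,1)$ and $(1,L)$. Say that $(1,L)$ is added later. This step costs $\delta_1+\delta_L$, while extending the row through $(L,1)$ would cost only $\delta_1$, a contradiction.
\end{proof}

Now suppose that $1\leq j\leq d-2$ and $s_i=i$ for all $i\leq j$. Take a flat $W$ of dimension $j-1$. As $s_j=s_{j-1}+1$, the elements of $U^+\setminus W$ span distinct lines in $\R^d/W$, a space of dimension at least $3$. A plane containing exactly two of them lifts to a flat of dimension $j+1$ with $j+1$ elements of $U^+$. Hence $s_{j+1}=j+1$, and the theorem follows by induction.\qed

\subsection{Proof of Proposition \ref{prop:long}}

We cut along a missing residue class, as Briggs and Wells \cite{BW} do for $d=1$. Put $m=d+1$. The graph is the quotient of $(\Z^m,\ell_1)$ by $(1,\dots,1,M)$. Any $M$ consecutive slices $x_m=j$ map bijectively onto it, and on subsets of $M-1$ consecutive slices this map preserves $b$.

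Suppose that $S_1\subset S_2\subset\cdots$ is a nested solution. Let $S_N$ be the last set that misses a residue of $x_m$ modulo $M$, and lift $S_1,\dots,S_N$ to $M-1$ consecutive slices. The Loomis--Whitney inequality \cite{LW} and the AM--GM inequality give $b(X)\geq m|X|^{d/m}$ in $\Z^m$, with equality only for cubes. The image of $\{1,\dots,M\}^m$ gains $(M-1)^d$ edges, so $\phi(M^m)\leq mM^d-(M-1)^d$. As $\phi$ is non-decreasing, it follows that $s=\lfloor N^{1/m}\rfloor\leq(1-\eta)M$ for some $\eta=\eta(d)>0$. By optimality, $S_{s^m}$ is a cube.

Let $n_1,\dots,n_{M-1}\geq1$ be the sizes of the slices of $S_N$. Then $b(S_N)\geq\max n_j+\sum\kappa(n_j)$. At least $\eta M-1$ slices miss the cube, and together they have fewer than $2^ms^d$ points. For large $M$, two of them have total size at most $s^d\leq\max n_j$. Replace these two sizes by their sum, and stack initial segments of the cube order with the resulting sizes in decreasing order. By \eqref{eq:subadd} for $\kappa$, this $N$-set has smaller boundary than $S_N$, a contradiction.\qed

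\section{Proof outline of Theorem \ref{thm:yes}}

Put $m=d+1$ and $r=(a_1,\dots,a_m)$. The relations among the $u_i$ are the multiples of $r$, so $\Z^d_U$ is the quotient of $(\Z^m,\ell_1)$ by the translation $\tau(x)=x+r$. Write $A=km+q$ with $1\leq q\leq m$. Then $q$ entries of $r$ equal $k+1$ and the rest equal $k$. Either $q=m$ and $k=0$, or $q<m$ and $k\geq1$.

As in the theory of coloured complexes \cite{FFK}, we identify $x\in\Z^m$ with the set $F=\{mx_i+i:1\leq i\leq m\}$. Such a set, consisting of one integer from each residue class modulo $m$, is called a \emph{face}. Congruences are modulo $m$, and intervals are intervals of integers. The \emph{level} of $F$ is $\ell(F)=\sum x_i$, and the level of an edge is that of its lower end. For $w\in F$, the neighbour $F\down w$ is obtained by replacing $w$ with $w-m$. The cube order on $\Z^m_{\geq0}$ becomes the colexicographic order on the faces in $[1,\infty)$. Those with maximum $w$ form \emph{column} $w$, which has $P_w$ members.

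The map $\rho(F)=F+1$, that is,
\[
\rho(x_1,\dots,x_m)=(x_m+1,x_1,\dots,x_{m-1}),
\]
is an automorphism of the grid. Both $\tau$ and $\rho^A$ raise levels by $A$. For either map $g$, a set $S\subset\Z^m$ is \emph{$g$-periodic of size $n$} if it is a union of $n$ orbits of $g$. We then let $b(S)$ be the number of orbits of pairs $(F,w)$ with $w\in F\in S$ and $F\down w\notin S$. Equivalently, $b(S)=mn-e(S)$, where $e(S)$ counts the edges of $S$ on any $A$ consecutive levels. The $\tau$-periodic sets correspond to the finite subsets of $\Z^d_U$, with the same size and the same $b$.

\begin{definition}
A \emph{contraction} of a face replaces two of its elements $u<w$ by $u+jm$ and $w-jm$, where $0<jm<w-u$. A set $S$ of faces is \emph{stable} if it is closed under contractions, and $F\down w\in S$ whenever $w\in F\in S$ and $w-m>\min F$.
\end{definition}

The lower bound in \eqref{eq:profile} follows from two statements, proved in Section~\ref{sec:lower}.

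\begin{proposition}\label{prop:reduce}
For each $n\geq1$ there is a stable $\rho^A$-periodic set $S$ of size $n$ with $b(S)\leq\phi(n)$.
\end{proposition}

\begin{proposition}\label{prop:stable}
If $S$ is stable and $\rho^A$-periodic of size $n\geq1$, then $b(S)$ is at least the right-hand side of \eqref{eq:profile}.
\end{proposition}

The difficulty in the first is that the natural compressions destroy periodicity. We feed a periodic set into them from its lower end and take the pattern that emerges at the upper end. For the second, we count the upper parts of faces by a double induction, in the spirit of proofs of the Kruskal--Katona theorem such as \cite{Frankl}. Section~\ref{sec:order} gives an ordering that attains the bound.

\section{The lower bound for Theorem \ref{thm:yes}}\label{sec:lower}

\subsection{Reduction to stable sets}

We use two operations on subsets $S$ of $\Z^m$. The first is an instance of Harper's stabilization \cite{Harper}.

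\begin{definition}
For $i<j$, the operation $\sigma_{ij}$ exchanges coordinates $i$ and $j$ of each $x\in S$ with $x_i<x_j$, unless the resulting point already lies in $S$.

For $1\leq p\leq m$, give the line $x+\Z e_m$ the \emph{threshold} $\min\{x_j:m-p<j<m\}$, which is $\infty$ if $p=1$. The \emph{gap} of the line is its lowest point outside $S$ whose last coordinate is at least the threshold. On each line that has a gap, the operation $C_p$ lowers by one step all points of $S$ above the gap.
\end{definition}

\begin{lemma}\label{lem:ops}
Let $S^*=\sigma_{ij}S$, or let $S^*=C_pS$ where $S$ is fixed by $\sigma_{jm}$ for all $m-p<j<m$. There is an injection from the edges of $S$ to the edges of $S^*$ that preserves levels, except that an edge with an end moved by $C_p$ drops by one level. If $S$ is $\tau$-periodic and the operation commutes with $\tau$, then $b(S^*)\leq b(S)$.
\end{lemma}

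\begin{proof}
No edge has its ends strictly on opposite sides of the hyperplane $x_i=x_j$. So among an edge and its mirror image, at least as many lie in $\sigma_{ij}S$ as in $S$.

For $C_p$, keep each edge neither of whose ends moves, and translate every other edge by $-e_m$. The ends of an edge parallel to $e_m$ move together. Now consider the edges between a line $X=x+\Z e_m$ and $Y=X+e_j$, whose thresholds satisfy $\mu_X\leq\mu_Y\leq\mu_X+1$. The edges below the lower of the two gaps are kept and those above it are translated, so the map is injective.

On any line, if $S$ has a point at a height $t$ exceeding the threshold, then $S^*$ has a point at height $t-1$. A translated edge has height $t>\mu_X$, so only the case $t=\mu_Y=\mu_X+1$ remains. Here $j>m-p$, and the end on $X$ has $(x_j,x_m)=(t-1,t)$. By hypothesis, the point with $(x_j,x_m)=(t,t-1)$ lies in $S$. It is on $Y$, below the threshold, so it lies in $S^*$, as required.

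In the periodic case the injections can be chosen to commute with $\tau$, which gives $e(S^*)\geq e(S)$.
\end{proof}

Call a set \emph{settled} if it is fixed by every $\sigma_{ij}$ and by $C_m$.

\begin{lemma}\label{lem:settled}
If $\rho^jS$ is settled for all $j\in\Z$, then $S$ is stable.
\end{lemma}

\begin{proof}
Let $u,w\in F\in S$ with $w-u>m$. Apply a power of $\rho$ so that $u\equiv1$. Exchanging the two corresponding coordinates replaces $u,w$ by $u+\delta,w-\delta$, where $\delta\equiv w-u$ and $0<\delta<m$. This face lies in $S$, and repeating the step yields every contraction of the pair. If $w-m>\min F$, arrange instead that $w\equiv m$. Then $x_m$ exceeds the threshold of $C_m$, so $F\down w\in S$.
\end{proof}

For a face $F$ put $\Phi(F)=\sum_{w\in F}(w-\min F)^2$. This non-negative integer is invariant under $\rho$. It strictly decreases when $F$ is moved by some $\sigma_{ij}$, as that is a contraction. It also strictly decreases when $F$ is moved by $C_m$, as an element is lowered and stays above $\min F$. We define $\Phi$ on vectors of any length in the same way.

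\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Number the coordinates so that the last $q$ entries of $r$ equal $k+1$, and write $x=(y,z)$ with $z\in\Z^q$. Let $\rho_q(y,z)=(y,z_q+1,z_1,\dots,z_{q-1})$. The maps $\rho_q$ and $C_q$ commute with $\tau$, and so does $\sigma_{ij}$ when $i$ and $j$ lie in the same block. Among the $\tau$-periodic sets of size $n$ with $b=\phi(n)$, choose $S$ to minimize the sum of $\Phi(y)+\Phi(z)$ over its orbits. By Lemma~\ref{lem:ops}, every $\rho_q^jS$ is fixed by these $\sigma_{ij}$, and then also by $C_q$. If $q=m$, then $\tau=\rho^A$ and Lemma~\ref{lem:settled} finishes the proof.

Suppose then that $q<m$, so $k\geq1$. Let $\Sigma$ consist of $\sigma_{12},\sigma_{23},\dots,\sigma_{m-q,m-q+1}$ in this order, followed by enough rounds of all the $\sigma_{ij}$ that the result is always fixed by each of them. A bounded number of rounds suffices, since each move reduces the number of pairs $i<j$ with $x_i<x_j$, and the operations act separately on the finite orbits of the coordinate permutations. Define
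\[
\Theta_1=C_m\circ\Sigma\circ\rho,\qquad\Theta=\rho^{km}\circ\Theta_1^q.
\]
For any set $T$, the part of $\Theta_1T$ on levels at most $\ell$ depends only on the part of $T$ on those levels. So that part of $T$ determines $\Theta T$ on the levels at most $\ell+km$.

On sufficiently low levels of $\rho_q^jS$, all $z$-coordinates of a point are much smaller than all its $y$-coordinates. There $\rho$ produces $(z_q+1,y,z_1,\dots,z_{q-1})$, and the first $m-q$ steps of $\Sigma$ carry $z_q+1$ past $y$ in every point. The result agrees with $\rho_q^{j+1}S$ on low levels. By the choice of $S$, the rest of $\Sigma$ moves no low point. Nor does $C_m$: for $q\geq2$ its threshold at a low point is that of $C_q$, and for $q=1$ low points lie below the threshold. Hence $\Theta$ acts on the low points of $S$ as $\rho^{km}\rho_q^q=\tau$.

So $\Theta S$ and $S$ agree up to some level $\ell_0$, and therefore $\Theta^{j+1}S$ and $\Theta^jS$ agree up to level $\ell_0+jkm$. These sets converge, level by level, to a set $T$ that satisfies $\Theta T=T$ and agrees with $S$ on low levels.

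Following points through the steps of $\Theta$ gives a permutation of $T$. It raises levels by between $km$ and $A$, and equals $\tau$ on low levels, so it has exactly $n$ orbits. Along each orbit $\Phi$ is non-increasing, hence eventually constant. Thus on high levels no step $\sigma_{ij}$ or $C_m$ moves any point, and the permutation is $\rho^A$. It follows that $T$ agrees on high levels with a $\rho^A$-periodic set $S'$ of size $n$, and that $\rho S',\dots,\rho^qS'$ are settled. Since $\rho^m$ preserves settled sets and $A\equiv q$, all $\rho^jS'$ are settled. So $S'$ is stable.

Finally, Lemma~\ref{lem:ops} gives an injection from the edges of $T$ to themselves. It raises levels by between $km$ and $A$, and by exactly $A$ on low levels. For $\ell_1$ very low and $\ell_2$ very high, it maps the edges on levels in $[\ell_1,\ell_2)$ to edges on levels in $[\ell_1+A,\ell_2+A)$. Cancelling the common levels gives $e(S')\geq e(S)$, so $b(S')\leq\phi(n)$.
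\end{proof}

\subsection{The structure of stable sets}

From now on $S$ is stable and $\rho^A$-periodic of size $n$.

The \emph{beads} of a face $F$ are the integers $w-jm$ with $w\in F$ and $j\geq0$. Let $\lambda_p(F)$ count the beads that are at least $p$, and let $\gamma_p(F)$ count the non-beads less than $p$. Then
\begin{equation}\label{eq:beads}
\lambda_p(F)-\gamma_p(F)=\ell(F)+m+1-p,
\end{equation}
since this holds for $F=[1,m]$ and adding a bead increases both sides by $1$. Write $F'\sqsubseteq F$ if $\lambda_p(F')\leq\lambda_p(F)$ for all $p$. This implies $\ell(F')\leq\ell(F)$ and $\max F'\leq\max F$. It holds if $F'$ is a contraction of $F$ or is of the form $F\down w$.

For faces of equal level, the next lemma amounts to the known description of the affine Bruhat order by containment of cores \cite{Lascoux}. We include its proof, by the standard lifting argument \cite{BB}.

\begin{lemma}\label{lem:below}
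If $F\in S$, $F'\sqsubseteq F$ and $\min F'\geq\min F$, then $F'\in S$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\ell(F')=\ell(F)$.} We show, without the hypothesis on minima, that $F'$ arises from $F$ by contractions. We use induction on $\sum_{w\in F}w^2$, which contractions reduce. If the beads of $F$ form a half-line $(-\infty,p)$, then $\lambda_p(F')=0$, so $\gamma_p(F')=0$ by \eqref{eq:beads}, and $F'=F$.

Otherwise choose a bead $p$ of $F$ such that $p-1$ is not a bead. Let $s$ be the permutation of $\Z$ that exchanges $t-1$ and $t$ for all $t\equiv p$. For any face $K$, either $sK=K$ or one of $K$ and $sK$ is a contraction of the other. Let $K^*$ be the contracted one, or $K$ itself if $sK=K$. Then $F^*=sF\neq F$, and
\[
\lambda_t(K^*)=\begin{cases}\max\{\lambda_{t+1}(K),\lambda_{t-1}(K)-1\}&\text{if }t\equiv p,\\ \lambda_t(K)&\text{otherwise.}\end{cases}
\]
Hence $(F')^*\sqsubseteq F^*$, and by induction there is a sequence of contractions $F=K_0$, $K_1=sF$, \dots, $K_N=(F')^*$.

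If $K_N\neq F'$, take the last $i$ with $K_i=sK_{i-1}$. A later step replaces some $u,w$ by $u+jm,w-jm$, where $j\geq1$ and $u<w-jm$. The map $s$ preserves this inequality unless it exchanges $u$ and $w-jm$, and in that event the step would itself be an application of $s$. So $K_0,\dots,K_{i-1}=sK_i,sK_{i+1},\dots,sK_N=F'$ is a sequence of contractions.

\textbf{Case 2: $\ell(F')<\ell(F)$.} Let $w$ be the second smallest element of $F'$, and form $F''$ by replacing it with $w+m$. This increases $\lambda_p$ by one for $p\leq w+m$ and changes no other $\lambda_p$. For these $p$, the non-beads of $F'$ below $p$ are all congruent to $\min F'$. As $\min F\leq\min F'$, we get $\gamma_p(F')\leq\gamma_p(F)$, and so $\lambda_p(F')<\lambda_p(F)$ by \eqref{eq:beads}. Thus $F''\sqsubseteq F$, and $F''\in S$ by induction on the difference of levels. Stability gives $F'=F''\down(w+m)\in S$.
\end{proof}

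For $a\in\Z$, let $D_a$ be the set of faces $F'\subset[a,\infty)$ such that $F'\sqsubseteq F$ for some $F\in S$ with $\min F=a$. By Lemma~\ref{lem:below}, $S=\bigcup_aD_a$. Each $D_a$ is closed under contractions, and under lowering any element by $m$ within $[a,\infty)$. Also $D_{a+A}=\rho^AD_a$, and $\max F'-a$ is bounded over all $a$ and $F'\in D_a$.

\begin{definition}
Let $F=\{w_1<\dots<w_m\}\subset[a,\infty)$. Its \emph{$i$-tail} is $\{w_i,\dots,w_m\}$, which is empty for $i=m+1$. An integer is \emph{available at stage $i$} if it is at least $a$ and is congruent to no element of the $(i+1)$-tail. The \emph{rank} $\beta_i=\beta_i(a,F)$ is the position of $w_i$ among these integers.
\end{definition}

The integers available at stage $i$ run cyclically through $i$ residue classes. Put $\theta_i(t)=t-\lceil t/i\rceil$, a non-decreasing function of $t$. Then exactly $\theta_i(\beta_i)$ integers below $w_i$ are available at stage $i-1$. Call a sequence $c=(c_1,\dots,c_i)$ of positive integers \emph{admissible} if $c_{j-1}\leq\theta_j(c_j)$ for $2\leq j\leq i$. This forces $c_j\geq j$. (Such sequences are a form of the lecture hall partitions of \cite{BME}.) For fixed $a$, the ranks give a bijection from the faces in $[a,\infty)$ to the admissible sequences of length $m$, and it respects colexicographic order.

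We say that $(a,F)$ \emph{meets} $c$ if $\beta_j(a,F)\geq c_j$ for all $j\leq i$, and we write $c^+=(c_1,\dots,c_{i-1},c_i+1)$.

\begin{lemma}\label{lem:slide}
Let $c$ be admissible of length $i$, let $F\in D_a$, and suppose that $(a,F)$ meets $c^+$. Then there is $F'\in D_a$ with the same $(i+1)$-tail such that $(a,F')$ meets $c$ and $\beta_i(a,F')=\beta_i(a,F)-1$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $\alpha_1<\dots<\alpha_i$ be the first integers available at stage $i$, and write $\{w_1,\dots,w_i\}=\{\alpha_j+mx_j:j\leq i\}$ with $x\in\Z^i_{\geq0}$. Then $\beta_i=\max_j(ix_j+j)$. The lower ranks are found by deleting the maximizing coordinate and repeating this rule. Let $p$ be the maximizing index and $s=x_p$.

\textbf{Case 1: $p>1$.} If $x_{p-1}<s$, exchange coordinates $p-1$ and $p$. This is a contraction that lowers $\beta_i$ by one and preserves the lower ranks. If $x_{p-1}=s$, then
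\[
\beta_{i-1}=(i-1)s+p-1>\theta_i(is+p-1)\geq\theta_i(c_i)\geq c_{i-1}.
\]
So we may first apply the inductive hypothesis to lower $\beta_{i-1}$ by one, keeping the $i$-tail and still meeting $c^+$. After this $x_{p-1}<s$, and we exchange as before.

\textbf{Case 2: $p=1$.} All other coordinates are less than $s$, and $s\geq1$ because $\beta_i>i$. If they all equal $s-1$, lower $x_1$ by one. This lowers $\beta_i$ by one and preserves the lower ranks. It also covers the case $i=1$.

Otherwise write $x=(s,y,t,s-1,\dots,s-1)$, where $t\leq s-2$, the vector $y$ may be empty, and there are $L\geq0$ final entries $s-1$. Contract $x$ to
\[
x'=(t+1,y,s-1,s-1,\dots,s-1).
\]
This lowers $\beta_i$ by one and preserves the next $L$ ranks. The remaining ranks change from those of $(y,t)$ to those of $(t+1,y)$, and none of them decreases. Indeed, the top rank of $(t+1,y)$ is larger by one and is attained at the corresponding entry. Deleting that entry leaves either two equal vectors or a shorter pair of the same form.
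\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}

Let $N_j$ be the number of $j$-tails of faces in $S$, counted up to translation by $A$. Thus $N_1=n$ and $N_m\leq A$.

\begin{claim}\label{cla:tails}
$b(S)\geq N_2+\dots+N_{m-1}+\min\{N_m+1,A\}$.
\end{claim}

\begin{proof}
For each $j$-tail with $2\leq j\leq m$, choose a face $F\in S$ of lowest level with this tail. Then $F\down w_{j-1}\notin S$, and the pair $(F,w_{j-1})$ determines both $j$ and the tail. This gives $N_2+\dots+N_m$ orbits of pairs.

If $N_m<A$, choose $F\in S$ with maximum $w$ such that no face of $S$ has maximum $w-1$. Lemma~\ref{lem:slide}, with $a=\min F$ and $c=(1,\dots,m)$, shows that $F$ is an interval. Then $F\down w$ has maximum $w-1$, so $(F,w)$ gives one more orbit.
\end{proof}

For an admissible $c$ of length $i$ and $j\geq i$, let $N_j(c)$ count, up to translation by $A$, the $j$-tails of those $F$ for which there is an $a$ with $F\in D_a$ and $(a,F)$ meeting $c$.

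We compare $S$ with a \emph{segment}. This is a set $J$ of consecutive faces in the colexicographic order on $[1,\infty)$ that starts at the beginning of a column and meets at most $A$ columns. Any initial part of a segment, possibly empty, is again a segment. Let $N^J_j$ count the $j$-tails of faces in $J$, and let $N_j^J(c)$ count those of faces $F\in J$ with $(1,F)$ meeting $c$. Here no translates are identified. The faces in $[1,\infty)$ with a given $j$-tail are consecutive, and we call them a \emph{$j$-block}.

For $i<m$ and $t\geq c_i$, let $c[t]$ be $c$ followed by the least $\beta$ with $\theta_{i+1}(\beta)\geq t$. This sequence is admissible, and meeting $c[c_i]$ is the same as meeting $c$.

\begin{claim}\label{cla:rec}
For admissible $c$ of length $i<m$,
\begin{align}
N_i(c)&\leq\sum_{t\geq c_i}N_{i+1}(c[t]),\label{eq:up}\\
N_i(c^+)&\leq N_i(c)-N_{i+1}(c).\label{eq:step}
\end{align}
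For a segment $J$ in place of $S$, equality holds in \eqref{eq:step}. It also holds in \eqref{eq:up} if $J$ is a union of $(i+1)$-blocks.
\end{claim}

\begin{proof}
Fix an $(i+1)$-tail counted by $N_{i+1}(c)$, and consider the pairs $(a,F)$ with $F\in D_a$ that have this tail and meet $c$. Take one with $a$ least, and let $\beta$ be its rank $\beta_{i+1}$. In each of the pairs, $w_i$ is available with respect to this least $a$, in a position between $c_i$ and $\theta_{i+1}(\beta)$. So the tail extends to at most $\theta_{i+1}(\beta)-c_i+1$ of the $i$-tails counted by $N_i(c)$. It is counted that many times on the right of \eqref{eq:up}. By Lemma~\ref{lem:slide}, the extension with least $w_i$ is not counted by $N_i(c^+)$, which gives \eqref{eq:step}.

For a segment, $a=1$ throughout. The face with the given tail and lower ranks $c_1,\dots,c_i$ is the first in its block to meet $c$, so it lies in $J$. Hence exactly one counted extension has $\beta_i=c_i$. If the whole block lies in $J$, then every position from $c_i$ to $\theta_{i+1}(\beta)$ occurs.
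\end{proof}

\begin{claim}\label{cla:compare}
The following hold for every segment $J$ and admissible $c$ of length $i$.
\begin{enumerate}
\item[$(\mathrm P_i)$] If $N_i(c)\leq N_i^J(c)$, then $N_i(c^+)\leq N_i^J(c^+)$. For $i=m$ we assume here also that $N_m(c)<A$.
\item[$(\mathrm Q_i)$] If $i<m$ and $N_i(c)\geq N_i^J(c)$, then $N_{i+1}(c)\geq N_{i+1}^J(c)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use downward induction on $i$, starting with $(\mathrm P_m)$. By Lemma~\ref{lem:slide}, if a residue $w$ modulo $A$ is counted by $N_m(c^+)$, then both $w$ and $w-1$ are counted by $N_m(c)$. As $N_m(c)<A$, this gives $N_m(c^+)\leq\max\{N_m(c)-1,0\}$. On the other hand $N_m^J(c^+)\geq N_m^J(c)-1$, since $\beta_m(1,F)=\max F$.

Next we derive $(\mathrm Q_i)$ from $(\mathrm P_{i+1})$. Suppose that $N_{i+1}(c)<N_{i+1}^J(c)$. Let $J'$ be the part of $J$ before the last $(i+1)$-block in which a face of $J$ meets $c$. Then $J'$ is a union of $(i+1)$-blocks, and
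\[
N_{i+1}(c)\leq N_{i+1}^{J'}(c),\qquad N_i^{J'}(c)<N_i^J(c).
\]
Repeated use of $(\mathrm P_{i+1})$ gives $N_{i+1}(c[t])\leq N_{i+1}^{J'}(c[t])$ for all $t\geq c_i$. If $i+1=m$, its extra assumption holds because $N_m(c)<N_m^J(c)\leq A$. Now \eqref{eq:up} gives $N_i(c)\leq N_i^{J'}(c)<N_i^J(c)$.

Finally we derive $(\mathrm P_i)$ from $(\mathrm Q_i)$. Shorten $J$, one face at a time, to a segment $J'$ with $N_i^{J'}(c)=N_i(c)$. By \eqref{eq:step} and $(\mathrm Q_i)$,
\[
N_i(c^+)\leq N_i(c)-N_{i+1}(c)\leq N_i^{J'}(c)-N_{i+1}^{J'}(c)=N_i^{J'}(c^+)\leq N_i^J(c^+).\qedhere
\]
\end{proof}

With $v$ and $h$ as in Theorem~\ref{thm:yes}, let $J$ consist of columns $v-A+1,\dots,v-1$ and the first $h$ faces of column $v$. Then $N_1^J=n=N_1$. Every pair $(a,F)$ meets $(1,2,\dots,i)$, so $(\mathrm Q_1),\dots,(\mathrm Q_{m-1})$ give $N_j\geq N_j^J$ for all $j$. Also $N_m^J<A$ exactly when $v<A+d$. By Claim~\ref{cla:tails},
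\begin{equation}\label{eq:almost}
b(S)\geq N_2^J+\dots+N_m^J+\varepsilon.
\end{equation}

Consider the first $t$ faces of column $w$. Delete $w$ from them, and number the positive integers not congruent to $w$ consecutively. They become the first $t$ points of the cube order on $\Z^d_{\geq0}$. This is a down-set, so $\kappa(t)$ is its total number of zero coordinates. In other words, $\kappa(t)$ counts the pairs $(F,j)$ with $F$ among these faces, $2\leq j\leq m$ and $w_{j-1}\leq m$. In such a pair, $F$ is determined by its $j$-tail. So these faces contribute at least $\kappa(t)$ to $N_2^J+\dots+N_m^J$. Summing over the columns of $J$ in \eqref{eq:almost} proves Proposition~\ref{prop:stable}.\qed

\section{Construction of the ordering}\label{sec:order}

Now number the coordinates so that the first $q$ entries of $r$ equal $k+1$. Then $\tau$ maps the faces in $[1,\infty)$ onto the faces in $[A+1,\infty)$. Hence every vertex of $\Z^d_U$ is represented by exactly one face with minimum in $[1,A]$. List these faces by increasing maximum, and within a column by decreasing lexicographic order of $(w_1,\dots,w_d)$. This is an ordering of all of $\Z^d_U$.

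Order the whole of column $w$ by the same rule. Deleting $w$ and numbering the integers below $w$ and not congruent to it from the top down turns this into the cube order on $\Z^d_{\geq0}$. So the $t$-th face has $d-\kappa(t)+\kappa(t-1)$ earlier neighbours in its column. The first $P_{w-A}$ faces are those with minimum greater than $A$, and they represent vertices listed before column $w$. The column thus adds its faces numbered $P_{w-A}+1,\dots,P_w$. It follows that the $n$-th vertex of our ordering is the $h$-th face of column $v$.

Adding a vertex increases $b$ by $m$ minus its number of earlier neighbours. Let $F$ be the $t$-th face of column $w$. If $w>m$, then $F\down w\subset[1,w-1]$ is an earlier neighbour outside the column, so adding $F$ costs at most $\kappa(t)-\kappa(t-1)$. The only face with $w=m$ is the first vertex $[1,m]$, which costs one more than this. The face $[A,A+d]$, which begins column $A+d$, has the further earlier neighbour $[A+1,A+m]=\tau[1,m]$, so its bound improves by one. The neighbours counted for a face are distinct in $\Z^d_U$, since the $2m$ generators are distinct.

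The first $n$ vertices therefore form a set with
\[
b\leq\sum_{w<v}\bigl(\kappa(P_w)-\kappa(P_{w-A})\bigr)+\kappa(h)-\kappa(P_{v-A})+\varepsilon.
\]
This telescopes to the right-hand side of \eqref{eq:profile}. By Propositions~\ref{prop:reduce} and~\ref{prop:stable}, every initial segment is optimal, and Theorem~\ref{thm:yes} is proved.\qed

\section{Conclusion}

Theorem~\ref{thm:no} shows that for $d\geq3$ an optimal chain is ruled out by any linear dependence among $d$ elements of $U^+$. Theorem~\ref{thm:yes} shows that infinitely many positive examples remain in every dimension.

Two gaps are left. All our positive examples have degree $2d+2$. In the plane, degrees $8$ and $12$ also occur \cite{Brass,SS}, but for $d\geq3$ we do not know whether an optimal chain forces $|U|\leq2d+2$. Among the graphs of degree $2d+2$, Theorem~\ref{thm:yes} and Proposition~\ref{prop:long} do not determine exactly which relations $\sum a_iu_i=0$ allow nested solutions.

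\end{document}
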